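\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\tR}{\widetilde R}
\newcommand{\tM}{\widetilde M}
\newcommand{\ve}{\varepsilon}

\title{Random sup measure limits for a long memory stable sequence with an unbounded kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lacaux and Samorodnitsky proved that the maxima of a stable sequence driven by a null recurrent Markov chain converge to a Fr\'echet random sup measure $W_{\alpha,\beta}$, provided that $\beta>1/2$ and the kernel is bounded and nonnegative. We remove these two conditions on the kernel. For $\beta\ge1/2$ the convergence holds if and only if the normalizing sequence is regularly varying with index $\beta/\alpha$. For $\beta<1/2$ one must add only that the one-dimensional limit is Fr\'echet. For nonnegative kernels determined by one excursion of the chain we find, for every $0<\beta<1$, all possible limits and their exact domains of attraction. Among the limits are a family of non-Fr\'echet sup measures connecting the limit of Samorodnitsky and Wang to $W_{\alpha,\beta}$, and Fr\'echet sup measures built from marked regenerative sets. The critical value $\beta=1/2$ depends on the kernel: it becomes $1/3$ for a Gaussian tail and disappears for an exponential tail.
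\end{abstract}

\section{Introduction}

The sizes and the locations of the large values of a stationary sequence $(X_1,X_2,\ldots)$ are recorded by the random sup measures
\begin{equation}\label{Mn}
M_n(B)=\max_{k:\,k/n\in B}|X_k|,\qquad B\subseteq[0,\infty).
\end{equation}
Following \cite{OTV}, one asks for the weak limits of $M_n/c_n$. We study this question for the symmetric $\alpha$-stable (S$\alpha$S) sequences $X_k=\int f\circ T^k\,d\mathcal M$, $0<\alpha<2$, where $T$ is the shift on the paths of a null recurrent Markov chain. The chain contributes a memory parameter $0<\beta<1$. The other ingredient of the model is the kernel $f$.

Building on \cite{S04,OS}, Lacaux and Samorodnitsky \cite[Theorem 5.1]{LS} proved that
\begin{equation}\label{LSconv}
b_n^{-1}M_n\Rightarrow C_\alpha^{1/\alpha}W_{\alpha,\beta}
\end{equation}
when $1/2<\beta<1$ and $f$ is bounded, nonnegative and supported by the set $A$ of paths starting at a fixed state. Here $W_{\alpha,\beta}$ is a Fr\'echet random sup measure that places each point of a Poisson process on a stable regenerative set. Samorodnitsky and Wang \cite{SW} treated all $0<\beta<1$, and more general infinitely divisible noise, for the kernel $f=\one_A$. When $\beta<1/2$ the regenerative sets intersect, the Poisson points are added on the intersections, and the limit is no longer Fr\'echet. See \cite{CS} for random fields and \cite{W} for other models with such aggregation. In these results on convergence of sup measures, the values of the kernel have no influence on the type of the limit.

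The process is, however, defined for every $f\in L^\alpha$, and our first aim is to decide for which kernels \eqref{LSconv} holds. Theorem \ref{T1} gives a necessary and sufficient condition for all real kernels supported by $A$, with no assumption on how they depend on the path. For $\beta\ge1/2$ the condition is simply that $(b_n)$ is regularly varying with index $\beta/\alpha$.

Our second aim is to find the other limits. Theorem \ref{T2} does this, with necessary and sufficient conditions and for all $0<\beta<1$, when $f$ is a nonnegative function of the first excursion of the chain. Two families stand out. In the first, the sum of Poisson points in \cite{SW} is replaced by a discounted $\ell^q$ norm. We show that no other rule of aggregation can occur. The second family contains the ``longest gap'' processes, which were constructed in \cite[Section 6]{LS} without a limit theorem. We do not classify the limits for kernels depending on the entire path, and for kernels not supported by $A$ we prove only a sufficient condition for \eqref{LSconv}.

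The use of a truncated series representation comes from \cite{S04,OS,LS}, and the role of intersections from \cite{SW}. Joint point process convergence of waiting times and marks, which we need for the second family, is the standard tool for maxima observed at renewal times; see \cite{BS,HS}. A phase transition caused by heavy tailed marks was found for the Karlin model in \cite{DW}.

Section \ref{s2} collects background, and Section \ref{s3} describes the model and reduces it to finitely many paths of the chain. The limits are constructed in Section \ref{s4}. The two theorems are stated and proved in Sections \ref{s5} and \ref{s6}.

\section{Background}\label{s2}

We write $RV_\gamma$ for regular variation with index $\gamma$, and use Karamata's theorems \cite{BGT} freely. The symbol $\asymp$ means that a ratio is bounded away from zero and infinity. Positive constants $c,C$ may change from line to line. Intervals are bounded and have nonempty interior.

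A sup measure is a $[0,\infty]$-valued function $m$ on the open subsets of $[0,\infty)$ that turns unions into suprema. It has the form $m(G)=\sup_{t\in G}d^\vee m(t)$ for a unique upper semicontinuous function $d^\vee m$, and this formula extends it to all sets. The space SM of sup measures carries the sup vague topology, the weakest in which $m\mapsto m(G)$ is lower semicontinuous for open $G$ and $m\mapsto m(K)$ is upper semicontinuous for compact $K$. By \cite[Theorem 3.2]{OTV}, weak convergence to $M$ in SM is equivalent to finite-dimensional convergence on the open intervals $I$ with $M(I)=M(\overline I)$ a.s.

If $M$ is a limit of $M_n/c_n$ for a stationary sequence, every interval has this property. Indeed, $j\mapsto P(\max_{k\le j}|X_k|>x)$ vanishes at zero and has nonincreasing increments. For a compact interval $I'\subset I$ and a relatively open interval $I''\supset\overline I$, the portmanteau theorem therefore gives
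\[
P(M(\overline I)>x)\le \frac{|I''|}{|I'|}\,P(M(I)\ge x),
\]
and we may let the ratio tend to $1$. Thus, in this paper, convergence in SM is the same as finite-dimensional convergence on intervals, and endpoints do not matter. We call a limit \emph{nontrivial} if it is a.s.\ finite on bounded sets and $P(M((0,1))>0)>0$. The \emph{exponent} of an $\alpha$-Fr\'echet random sup measure $W$ is the function $-\log P(\max_i\lambda_iW(I_i)\le1)$ of finitely many intervals $I_i$ and numbers $\lambda_i\ge0$.

Let $R_\beta$ be the closed range of a $(1-\beta)$-stable subordinator. Let $\tR=V+R_\beta$, where $V$ is independent of $R_\beta$ and $P(V\le v)=v^\beta$ on $[0,1]$. Let $\ell_\beta$ be the largest integer smaller than $1/\beta$. We use the following facts.
\begin{enumerate}
\item[(R1)] $R_\beta$ a.s.\ misses a given point $t>0$, and a.s.\ $R_\beta\cap[0,t]$ has Hausdorff dimension $1-\beta$ for all $t>0$ \cite{B}.
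\item[(R2)] $P(\tR\cap I\ne\emptyset)=|I|^\beta$ for intervals $I\subseteq[0,1]$, by \cite[Proposition 4.1(c)]{LS}.
\item[(R3)] The intersection of $\ell$ independent copies of $\tR$ is a.s.\ empty if $\ell>\ell_\beta$. It meets $(0,1)$ with positive probability if $\ell\le\ell_\beta$. This follows from \cite[Lemma 3.1]{SW} and scaling; the parameter $\beta$ there is our $1-\beta$.
\end{enumerate}

\section{The Markov chain and the stable sequence}\label{s3}

The chain is that of \cite{LS}. It is irreducible and null recurrent on a countable state space, and we denote its period by $p$. Fix a state $i_0$ and the invariant measure $(\pi_i)$ with $\pi_{i_0}=1$. If $P_i$ is the law of the path $x=(x_0,x_1,\ldots)$ started at $i$, then $\mu=\sum_i\pi_iP_i$ is preserved by the left shift $T$. Write $P_0,E_0$ for the chain started at $i_0$, and put $A=\{x_0=i_0\}$ and $\varphi=\min\{k\ge1:x_k=i_0\}$. A \emph{visit} means a visit to $i_0$. Our standing assumption is
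\[
a_n:=1/P_0(\varphi\ge n)\in RV_{1-\beta},\qquad 0<\beta<1.
\]
Since $\mu(\varphi=k)=1/a_k$, we have
\[
w_n:=\mu(\varphi\le n)\sim n/(\beta a_n),\qquad w_n\ge n/a_n.
\]
Put $r_k=P_0(x_k=i_0)$ and $\nu_n=\sum_{k=0}^{n-1}r_k$. By the Tauberian theorem, $\nu_n\sim ca_n$. If $\beta<1/2$, the strong renewal theorem \cite{GL}, applied to $\varphi/p$, gives
\begin{equation}\label{SRT}
r_k\sim c/w_k\quad\text{as $k\to\infty$ along the multiples of $p$}.
\end{equation}
Let $\mu_n=\mu(\,\cdot\mid\varphi\le n)$, so that $\mu_n(x_k=i_0)=1/w_n$ for $1\le k\le n$. By \cite[Remark 4.6]{LS}, the strong Markov property and the regular variation of $\mu(\varphi=k)$, under $\mu_n$
\begin{equation}\label{sets}
\bigl(\{k/n:k\ge1,\ x_k=i_0\},\ \varphi\bmod p\bigr)\Rightarrow(\tR,\chi).
\end{equation}
The sets converge in the Fell topology, and $\chi$ is uniform and independent of $\tR$.

Let $0<\alpha<2$, let $f\in L^\alpha(\mu)$ be real and nonzero, and let $X_k=\int f\circ T^k\,d\mathcal M$, where $\mathcal M$ is a S$\alpha$S random measure with control measure $\mu$. Define
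\begin{gather*}
m_n(B)=\max_{k\ge1:\,k/n\in B}|f\circ T^k|,\qquad m_n^*=m_n((0,1]),\qquad b_n^\alpha=\int(m_n^*)^\alpha\,d\mu,\\
Y_n=\max_{0\le k<n}|f\circ T^k|^\alpha,\qquad D(n)=E_0Y_n,\qquad
\cE_n=\int\max_i\bigl(\lambda_im_n(I_i)\bigr)^\alpha\,d\mu .
\end{gather*}
Like an exponent, $\cE_n$ is a function of finitely many pairs $(\lambda_i,I_i)$. Decomposing at the first visit gives
\begin{equation}\label{conv}
b_n^\alpha\ge\sum_{l=1}^n\frac{D(n-l+1)}{a_l},\quad\text{with equality if $f$ is supported by $A$.}
\end{equation}
By irreducibility, $D(n)>0$ for large $n$. Hence the subadditive sequence $(b_n^\alpha)$ satisfies $cw_n\le b_n^\alpha\le Cn$.

Let $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$. By \cite[Section 3.10]{ST}, the vector $(X_k)_{k\le n}$ divided by $C_\alpha^{1/\alpha}b_n$ has the law of
\begin{equation}\label{series}
S_n(k)=\sum_{j\ge1}\epsilon_jU_jv_j(k),\qquad U_j=\Gamma_j^{-1/\alpha},\qquad v_j(k)=\frac{f(T^kx^j)}{m_n^*(x^j)},\qquad k\le n.
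\end{equation}
Here $(\epsilon_j)$ are i.i.d.\ symmetric signs, $(\Gamma_j)$ are the arrivals of a unit rate Poisson process, and the paths $x^j$ are i.i.d.\ with law $d\eta_n=b_n^{-\alpha}(m_n^*)^\alpha d\mu$. These three sequences are independent. Note that
\begin{equation}\label{vmom}
|v_j(k)|\le1,\qquad E|v_j(k)|^\alpha=b_1^\alpha/b_n^\alpha .
\end{equation}
For $I\subseteq(0,1]$ put
\[
\tM_n(I)=\max_{k/n\in I}|S_n(k)|,\qquad \hat m_j(I)=\max_{k/n\in I}|v_j(k)|,\qquad F_n(I)=\sup_jU_j\hat m_j(I).
\]
Then $F_n$ is Fr\'echet with exponent $\cE_n/b_n^\alpha$. Intervals in $(0,N]$ are handled by the identity $M_n(I)=M_{Nn}(I/N)$. In particular, intervals in $(0,1]$ suffice whenever $(b_n)\in RV_H$ and the proposed limit is $H$-self-similar.

The first lemma is a version of the argument in \cite[Theorem 4.1]{S04}.

\begin{lemma}\label{trunc}
\textup{(a)} For every $\ve>0$ and every sufficiently large $K$,
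\[
P\Bigl(\max_{k\le n}\Bigl|\sum_{j:\,\Gamma_j>K}\epsilon_jU_jv_j(k)\Bigr|>\ve\Bigr)\to0.
\]
\textup{(b)} For every interval $I\subseteq(0,1]$, $\tM_n(I)\ge F_n(I)-o_P(1)$.

\noindent\textup{(c)} Suppose that
\begin{equation}\label{apart}
\max_{k\le n}\min(|v_1(k)|,|v_2(k)|)\to0\quad\text{in probability}.
\end{equation}
Then $\tM_n(I)=F_n(I)+o_P(1)$. Consequently, if $c_n\asymp b_n$ and $\cE_n/c_n^\alpha$ converges along a subsequence to the exponent of a Fr\'echet random sup measure $W$, then $M_n/c_n\Rightarrow C_\alpha^{1/\alpha}W$ along that subsequence.
\end{lemma}

\begin{proof}
Fix $k$. By \eqref{vmom}, for large $n$ the logarithm of the moment generating function of the sum in (a), at $t>0$, is at most
\[
\int_K^\infty E\bigl[\cosh(ts^{-1/\alpha}v_1(k))-1\bigr]ds\le Ct^2e^{tK^{-1/\alpha}}n^{-\beta/2}.
\]
Take $t=2\ve^{-1}\log n$. The bound tends to zero if $2\ve^{-1}K^{-1/\alpha}<\beta/2$. Each $k$ then contributes probability $O(n^{-2})$, which proves (a).

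By (a), it is enough to prove (b) and the first claim in (c) for finitely many terms. The first time in $nI$ at which $|v_j|$ is maximal is independent of the other paths. By \eqref{vmom}, the other terms are $o_P(1)$ at that time, which gives (b). Under \eqref{apart}, all terms but the largest are $o_P(1)$ uniformly in $k$, which gives (c).
\end{proof}

\begin{lemma}\label{nec}
If $M_n/c_n$ has a nontrivial limit $M$, then $b_n/c_n$ has a limit in $(0,\infty)$, and $(b_n)\in RV_H$ for some $H\in[\beta/\alpha,1/\alpha]$.
\end{lemma}

\begin{proof}
By Lemma \ref{trunc}(a), for a suitable $K$ and with probability tending to one,
\[
|\tM_n((0,1])-U_1|\le\Theta:=1+U_2\,\#\{j:\Gamma_j\le K\}.
\]
Since $U_2$ has moments of all orders below $2\alpha$, H\"older's inequality gives $E\Theta^{3\alpha/2}<\infty$. Hence
\[
\lim_{x\to\infty}\limsup_{n\to\infty}\bigl|x^\alpha P(\tM_n((0,1])>x)-1\bigr|=0.
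\]
It follows that $b_n\asymp c_n$ and, by subadditivity, that $b_{\lfloor nt\rfloor}\asymp c_n$ for each $t>0$. It also follows that every limit point of $C_\alpha b^\alpha_{\lfloor nt\rfloor}/c_n^\alpha$ equals $\lim_{x\to\infty}x^\alpha P(M((0,t])>x)$. So $b_{\lfloor nt\rfloor}/c_n$ converges for each $t$, and the monotone sequence $(b_n)$ is regularly varying. The range of $H$ comes from $cw_n\le b_n^\alpha\le Cn$.
\end{proof}

\section{Structure of the limiting random sup measures}\label{s4}

Let $(U_j,V_j)$ be the points of a Poisson process on $(0,\infty)^2$ with mean measure $\alpha u^{-\alpha-1}du\,\beta v^{\beta-1}dv$, and let $R_j$ be independent copies of $R_\beta$. The limit in \eqref{LSconv} is
\[
W_{\alpha,\beta}(B)=\sup_jU_j\one\bigl((V_j+R_j)\cap B\ne\emptyset\bigr).
\]
On $[0,1]$ only the points with $V_j\le1$ matter. There we may take $U_j=\Gamma_j^{-1/\alpha}$ and replace the sets $V_j+R_j$ by i.i.d.\ copies $\tR_j$ of $\tR$. We write $W_{\alpha,1}$ for the independently scattered Fr\'echet sup measure, whose exponent on disjoint intervals is $\sum_i\lambda_i^\alpha|I_i|$.

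For the first new family, give the indices $j$ independent colours, uniform on a set of $2p$ elements. A colour will stand for a sign and a residue modulo $p$. Let $\cJ(B)$ consist of the nonempty sets $J$ of indices of one colour such that $\bigcap_{j\in J}(V_j+R_j)$ meets $B$. By (R3), these sets have at most $\ell_\beta$ elements.

An \emph{aggregation rule} is a symmetric, nondecreasing, positively homogeneous function $\Psi$ on $[0,\infty)^{\ell_\beta}$ that is $1$-Lipschitz for the $\ell^1$ norm and satisfies $\Psi(u,0,\ldots,0)=u$. Shorter vectors, such as $u_J=(u_j)_{j\in J}$, are padded with zeros. Define
\[
W^\Psi(B)=\sup_{J\in\cJ(B)}\Psi(U_J),\qquad B\text{ open}.
\]
This random sup measure is stationary and $\beta/\alpha$-self-similar, by the invariance properties of the Poisson process used in \cite[Proposition 4.3]{LS}. The rule $\Psi=\max$ gives $W_{\alpha,\beta}$, and it is the only rule if $\beta\ge1/2$. For $\beta<1/2$ and $0\le\vartheta<1$ put
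\begin{equation}\label{Psitheta}
\Psi_\vartheta(u)=\max_{\emptyset\ne J\subseteq\{1,\ldots,\ell_\beta\}}\theta_{|J|}^{\,\vartheta}\Bigl(\sum_{j\in J}u_j^{1/(1-\vartheta)}\Bigr)^{1-\vartheta},\qquad \theta_\ell=\frac{1-\ell\beta}{1-\beta}.
\end{equation}
The rule $\Psi_0$ is the sum, so $W^{\Psi_0}$ is the maximum of $2p$ independent rescaled copies of the limit in \cite{SW}. Further, $\Psi_\vartheta=\max$ if and only if $\theta_\ell^\vartheta\ell^{1-\vartheta}\le1$ for all $\ell\le\ell_\beta$. The logarithm of this expression is concave in $\ell$ and vanishes at $\ell=1$, so only $\ell=2$ needs checking. Thus
\begin{equation}\label{crit}
\Psi_\vartheta=\max\quad\Longleftrightarrow\quad\vartheta\ge\vartheta_\beta:=\frac{\log2}{\log\bigl(2(1-\beta)/(1-2\beta)\bigr)}.
\end{equation}

For the second family, call a measure $\Pi(ds,dy)$ on $[0,\infty)^2\setminus\{0\}$ \emph{admissible} if, for some $0<\kappa<1/\alpha$,
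\[
\Pi(s>z)=z^{\beta-1},\qquad \Pi(y>z)\asymp z^{-1/\kappa},\qquad z>0.
\]
Let $(t_i,s_i,y_i)$ be the points of a Poisson process with mean measure $dt\times\Pi$, $t>0$. Then $L(t)=\sum_{t_i\le t}s_i$ is a $(1-\beta)$-stable subordinator. Put the mark $y_i$ at the point $L(t_i-)$ of its range:
\[
m(B)=\sup\{y_i:L(t_i-)\in B\}.
\]
The mean number of marks above $z$ in $[0,t]$ is $Ct^{1-\beta}\Pi(y>z)$, so $Em([0,t])^\alpha<\infty$. With independent copies $m^{(j)}$ of $m$, define
\[
W^\Pi(B)=\sup_jU_j\,m^{(j)}(B-V_j).
\]
This is a Fr\'echet random sup measure with exponent
\begin{equation}\label{expPi}
\int_0^\infty E\max_i\bigl(\lambda_im(I_i-v)\bigr)^\alpha\,\beta v^{\beta-1}dv .
\end{equation}

To prove necessary conditions for convergence we must recover $\Psi$ and $\Pi$ from the limits.

\begin{proposition}\label{ident}
\textup{(a)} The law of $W^\Psi$ on $(0,1)$ determines $\Psi$. If $\Psi\ne\max$, then $W^\Psi((0,1))$ is not Fr\'echet.

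\noindent\textup{(b)} The law of $W^\Pi$ determines the admissible measure $\Pi$.
\end{proposition}

\begin{proof}
(a) We may assume $\beta<1/2$. Fix $0<y<y'$, and let $Z_N$ count the intervals $I=((i-1)/N,i/N)$, $1\le i\le N$, with $W^\Psi(I)\in(y,y')$. We claim that
\begin{equation}\label{recover}
\one\bigl(Z_N\ge N^{1-3\beta/2}\bigr)\to\one\bigl(U_j\in(y,y')\text{ for some }j\bigr)\quad\text{in probability}.
\end{equation}
Condition on $(U_j)$. Choose $r$ so that $\ell_\beta U_{r+1}$ is smaller than the distance between $\{y,y'\}$ and $\{0,U_1,U_2,\ldots\}$. An interval hit by none of $\tR_1,\ldots,\tR_r$ is not counted. An interval hit by exactly one of them, say $\tR_j$, is counted if and only if $U_j\in(y,y')$. By (R2), the mean number of intervals hit by two of them is at most $r^2N^{1-2\beta}$. By (R1), each $\tR_j$ hits at least $N^{1-5\beta/4}$ intervals for all large $N$, since lower box dimension dominates Hausdorff dimension. This proves \eqref{recover}.

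Using \eqref{recover} for all rational $y,y'$, we see that the law of $W^\Psi$ determines the joint law of $W^\Psi((0,1))$ and $(U_j)$. By (R3), the conditional essential supremum of the former given the latter is $\Psi(U_1,\ldots,U_{\ell_\beta})$. This determines the continuous symmetric function $\Psi$.

Finally, $U_1\le W^\Psi((0,1))\le U_1+\ell_\beta U_2$, so the tail of $W^\Psi((0,1))$ is asymptotic to that of $U_1$. If its law were Fr\'echet, it would equal $U_1$ in law and hence a.s. This forces $\Psi=\max$.

(b) The exponent determines, on the nonzero sup measures, the mean measure of the Poisson process with points $U_jm^{(j)}(\cdot-V_j)$. Consider a sup measure $u\,m(\cdot-v)$. Since $\Pi(y>0)=\infty$, its closed support is a.s.\ $v$ plus the closed range of $L$. To each point of this support attach the length of the gap beginning there (zero if there is none) and the value of the sup derivative there. The nonzero pairs so obtained are exactly the pairs $(s_i,uy_i)$, in the order of the $t_i$.

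Take the counting measure of these pairs up to the $N$th gap longer than $1$, and divide it by $N$. By the law of large numbers, the result converges vaguely a.s.\ to the image $\Pi^u$ of $\Pi$ under $(s,y)\mapsto(s,uy)$. Hence, if $W^\Pi$ and $W^{\Pi'}$ have the same law, then $\Pi'=\Pi^c$ for some $c>0$. But then $W^{\Pi'}\stackrel d=cW^\Pi$, and so $c=1$.
\end{proof}

\section{Convergence to $W_{\alpha,\beta}$ in the space SM}\label{s5}

Boundedness of the kernel will be replaced by the condition
\begin{equation}\label{C}
D\in RV_0\quad\text{and}\quad b_n^\alpha\sim w_nD(n).
\end{equation}

\begin{theorem}\label{T1}
Let $0<\alpha<2$, $0<\beta<1$, and let $f\in L^\alpha(\mu)$ be real and nonzero.
\begin{enumerate}
\item[\textup{(a)}] Suppose that $f$ is supported by $A$. Then \eqref{C}, the condition $D\in RV_0$ and the condition $(b_n)\in RV_{\beta/\alpha}$ are equivalent, and they are necessary for \eqref{LSconv}.
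\item[\textup{(b)}] If \eqref{C} holds and $\beta\ge1/2$, then \eqref{LSconv} holds in SM.
\item[\textup{(c)}] If \eqref{C} holds and $\beta<1/2$, then \eqref{LSconv} holds in SM if and only if
\[
b_n^{-1}\max_{k\le n}|X_k|\Rightarrow C_\alpha^{1/\alpha}\Gamma_1^{-1/\alpha}.
\]
\end{enumerate}
\end{theorem}

For a bounded kernel $D$ increases to a finite limit, so \cite[Theorem 5.1]{LS} is a special case. Parts (b) and (c) need no assumption on the support of $f$.

The proof rests on the following fact. Under \eqref{C}, the maximum of the kernel along one path is nearly the same in every macroscopic interval that contains a visit, and is nearly independent of the times of the visits. Let $H_I$ be the event that there is a visit in $nI$, let $\sigma$ be the time of the first visit after $n$, and put $Z=Y_n\circ T^\sigma$. Under $\mu_n$, the variable $Z$ is independent of the path up to time $\sigma$ and has the $P_0$-law of $Y_n$.

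\begin{proposition}\label{flat}
Under \eqref{C}, for every interval $I\subseteq(0,1]$,
\[
\int\bigl|m_n(I)^\alpha-Z\one_{H_I}\bigr|\,d\mu=o(b_n^\alpha).
\]
\end{proposition}

\begin{proof}
On $H_I$, let $\rho$ be the time of the first visit in $nI$. For an integer $K\ge2$, both $Y_n\circ T^\rho$ and $Z\one(\sigma\le Kn)$ are bounded by $Y_{(K+1)n}\circ T^\rho$. By shift invariance, $\mu(\varphi\le n,\sigma>Kn)=w_{Kn}-w_{(K-1)n}$. The strong Markov property at $\rho$ and at $\sigma$ gives
\[
\int_{H_I}|Z-Y_n\circ T^\rho|\,d\mu\le2w_n\bigl(D((K+1)n)-D(n)\bigr)+2\bigl(w_{Kn}-w_{(K-1)n}\bigr)D(n).
\]
After division by $b_n^\alpha$, the right side tends to $2(K^\beta-(K-1)^\beta)$. Letting $K\to\infty$, we see that the left side is $o(b_n^\alpha)$.

Next, obtain $I'$ from $I$ by removing a piece of length $\ve$ at the right end. The function $\one_{H_{I'}}Y_{\lfloor\ve n\rfloor}\circ T^\rho$ is a lower bound for both $m_n(I)^\alpha$ and $\one_{H_I}Y_n\circ T^\rho$. Its integral is asymptotic to $(|I|-\ve)^\beta b_n^\alpha$. By shift invariance and \eqref{C}, the integrals of the other two functions are asymptotic to $|I|^\beta b_n^\alpha$. As $\ve$ is arbitrary, the $L^1$ distance between those two functions is $o(b_n^\alpha)$.
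\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(a) If $D\in RV_0$, then \eqref{C} follows from \eqref{conv}, because
\[
w_{\lfloor(1-\ve)n\rfloor}D(\lfloor\ve n\rfloor)\le b_n^\alpha\le w_nD(n).
\]
Clearly \eqref{C} implies $(b_n)\in RV_{\beta/\alpha}$. Assume the latter. By \eqref{conv},
\[
\sum_{n\ge1}b_n^\alpha z^n=\sum_{l\ge1}\frac{z^l}{a_l}\ \sum_{j\ge0}D(j+1)z^j .
\]
Let $z\uparrow1$ and $t=\lfloor1/(1-z)\rfloor$. The first two series are asymptotic to $\Gamma(1+\beta)tb_t^\alpha$ and $\Gamma(1+\beta)w_t$. So the third is asymptotic to $tb_t^\alpha/w_t$. Since $D$ is monotone, the Tauberian theorem gives $D(n)\sim b_n^\alpha/w_n\in RV_0$. Finally, \eqref{LSconv} on the intervals $(0,t]$ and convergence of types give $b_{\lfloor nt\rfloor}/b_n\to t^{\beta/\alpha}$.

Now assume \eqref{C}. Proposition \ref{flat} with $I=(0,1]$ shows that $\eta_n$ is asymptotically equal, in total variation, to the measure $Z\,d\mu_n/D(n)$. Under that measure $(x_0,\ldots,x_n)$ has the same law as under $\mu_n$. The proposition also gives
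\[
E\bigl|\hat m_j(I)^\alpha-\one_{H_I}(x^j)\bigr|=b_n^{-\alpha}\int\bigl|m_n(I)^\alpha-(m_n^*)^\alpha\one_{H_I}\bigr|\,d\mu\to0 .
\]
By \eqref{sets} and (R1), jointly for finitely many $j$ and $I\subseteq(0,1]$,
\begin{equation}\label{prof}
\hat m_j(I)=\one_{H_I}(x^j)+o_P(1)\Rightarrow\one(\tR_j\cap I\ne\emptyset).
\end{equation}
Hence $F_n$ converges to $W_{\alpha,\beta}$ on intervals. It remains to compare $\tM_n$ with $F_n$.

(b) The sets $\tR_1,\tR_2$ are closed and a.s.\ disjoint. So, for a fine enough partition of $(0,1]$, the probability that both hit one of its intervals is arbitrarily small. Thus \eqref{prof} implies \eqref{apart}, and Lemma \ref{trunc}(c) applies.

(c) Necessity is clear. Suppose that $\tM_n((0,1])\Rightarrow U_1$. Since $\tM_n((0,1])\ge U_1-o_P(1)$, the convergence holds in probability, as one sees by comparing the means of the arctangents. Fix $\ell$, signs $e_1,\ldots,e_\ell$ and $\ve>0$, and take $K>1+\ve$ from Lemma \ref{trunc}(a). The event
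\[
\{\Gamma_1>1,\ \Gamma_\ell<1+\ve,\ \Gamma_{\ell+1}>K,\ \epsilon_j=e_j\text{ for }j\le\ell\}
\]
has a fixed positive probability and is independent of the paths. On this event, apart from a set of vanishing probability, $\max_k|\sum_{j\le\ell}e_jv_j(k)|\le1+C\ve$, where $C$ depends only on $\ell$ and $\alpha$. By independence, this inequality has probability tending to one unconditionally. Maximizing over the signs, we get
\[
\max_{k\le n}\sum_{j\le\ell}|v_j(k)|\le1+o_P(1).
\]
Together with \eqref{prof}, this yields
\[
\max_{k/n\in I}\Bigl|\sum_{j\le\ell}\epsilon_jU_jv_j(k)\Bigr|\le\max_{j\le\ell}U_j\one_{H_I}(x^j)+o_P(1)\le F_n(I)+o_P(1).
\]
Parts (a) and (b) of Lemma \ref{trunc} complete the proof.
\end{proof}

\section{The other limits and their domains of attraction}\label{s6}

In this section $f$ is an \emph{excursion kernel}: a nonzero, nonnegative element of $L^\alpha(\mu)$ that is supported by $A$ and is a function of $(x_0,\ldots,x_\varphi)$. The dependence between $f$ and $\varphi$ is arbitrary. Put
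\begin{gather*}
G(y)=P_0(f>y),\qquad Q(t)=\inf\{y\ge0:G(y)\le1/t\},\quad t\ge1,\\
q_n=Q(a_n),\qquad \Lambda(t)=\int_t^\infty Q(s)^\alpha s^{-2}\,ds .
\end{gather*}
Then $Q(t)\le y$ if and only if $G(y)\le1/t$. Also $P_0(f\ge Q(t))\ge1/t$ and $\Lambda(1)=E_0f^\alpha<\infty$. For $\ell\le\ell_\beta$, $u\in[0,\infty)^\ell$ and large $n$, define
\begin{equation}\label{psi}
\psi_{n,\ell}(u)=\frac1{q_n}\sup\Bigl\{\sum_{j=1}^\ell u_jQ(t_j):\ t_j\ge1,\ t_1\cdots t_\ell\le\frac n{w_n^\ell}\Bigr\}.
\end{equation}

\begin{theorem}\label{T2}
Let $0<\alpha<2$, $0<\beta<1$, and let $f$ be an excursion kernel. There are constants $c_n>0$ such that $M_n/c_n$ has a nontrivial limit in SM if and only if one of the following mutually exclusive conditions holds.
\begin{enumerate}
\item[\textup{(i)}] $Q\in RV_0$, and $\limsup_n\psi_{n,\ell}(1,\ldots,1)\le1$ for every integer $\ell$ with $2\le\ell<1/\beta$.
\item[\textup{(ii)}] $\beta<1/2$, and $x\mapsto Q(e^x)$ belongs to $RV_\vartheta$ for some $0\le\vartheta<\vartheta_\beta$.
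\item[\textup{(iii)}] $Q\in RV_\kappa$ for some $0<\kappa<1/\alpha$, and $a_nP_0((\varphi/n,f/q_n)\in\cdot)$ converges vaguely on $[0,\infty)^2\setminus\{0\}$ to a measure $\Pi$.
\item[\textup{(iv)}] $\Lambda\in RV_0$.
\end{enumerate}
In cases \textup{(i)--(iii)} one may take $c_n=(C_\alpha w_n)^{1/\alpha}q_n$, and the limits are $W_{\alpha,\beta}$, $W^{\Psi_\vartheta}$ and $W^\Pi$, respectively. In case \textup{(iv)} one may take $c_n=C_\alpha^{1/\alpha}b_n$, and the limit is $W_{\alpha,1}$. Any other normalization with a nontrivial limit changes the limit only by a constant factor. The limit fails to be Fr\'echet exactly in case \textup{(ii)}.
\end{theorem}

Before the proof, we look at what the conditions mean. Suppose that $Q(e^x)$ is regularly varying with index $\vartheta\ge0$, so that $Q\in RV_0$. Since $\log(n/w_n^\ell)\sim\theta_\ell\log a_n$, the substitution $t_j=a_n^{s_j}$ and H\"older's inequality give
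\begin{equation}\label{psilim}
\psi_{n,\ell}(u)\to\sup_{s_j>0,\ \sum s_j\le\theta_\ell}\ \sum_ju_js_j^\vartheta=
\begin{cases}\theta_\ell^\vartheta\,\|u\|_{1/(1-\vartheta)},&\vartheta<1,\\ \theta_\ell^\vartheta\,\max_ju_j,&\vartheta\ge1.\end{cases}
\end{equation}
For $\vartheta>0$ this uses uniform convergence of $Q(a_n^s)/q_n$ on $[0,1]$. For $\vartheta=0$, take equal $t_j$ for the lower bound and use $Q(t_j)\le q_n$ for the upper bound. By \eqref{crit}, such a kernel falls under (i) if $\beta\ge1/2$ or $\vartheta\ge\vartheta_\beta$, and under (ii) otherwise. For a Gaussian tail, $\vartheta=1/2$, and \eqref{LSconv} holds exactly when $\beta\ge1/3$. For an exponential tail, $\vartheta=1$, and \eqref{LSconv} holds for every $\beta$.

All the cases allowed by $\beta$ occur for every chain.
\begin{itemize}
\item The kernel $f=\one_A(1+\log\varphi)^\vartheta$ has $Q(e^x)\sim(x/(1-\beta))^\vartheta$, and falls under (i) or (ii).
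\item The kernel $f=\one_A\varphi^\gamma$, $0<\gamma<(1-\beta)/\alpha$, falls under (iii), with $q_n\sim n^\gamma$ and with $\Pi$ carried by the curve $y=s^\gamma$. Here $t\mapsto W^\Pi((0,t))$ is a version of the process $Z_{\alpha,\beta,\gamma}$ of \cite[Section 6]{LS}.
\item The kernel given by $f^\alpha=\one_Aa_\varphi/(2+\log a_\varphi)^2$ has $\Lambda(t)\sim1/\log t$, and falls under (iv).
\end{itemize}

We begin the proof by identifying the two extreme growth rates of $(b_n)$.

\begin{lemma}\label{rates}
We have $b_n^\alpha\asymp w_na_n\Lambda(a_n)$. Moreover:
\begin{enumerate}
\item[\textup{(a)}] $(b_n)\in RV_{\beta/\alpha}$ if and only if $Q\in RV_0$. In this case $b_n^\alpha\sim w_nq_n^\alpha$, and $(m_n(I)/q_n)^\alpha-\one_{H_I}\to0$ in $L^1(\mu_n)$ for every interval $I\subseteq(0,1]$.
\item[\textup{(b)}] $(b_n)\in RV_{1/\alpha}$ if and only if $\Lambda\in RV_0$.
\end{enumerate}
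\end{lemma}

\begin{proof}
Under $P_0$, the number of $0\le k<n$ with $f\circ T^k>y$ has mean $\nu_nG(y)$. By the independence of excursions, its second factorial moment is at most $2(\nu_nG(y))^2$. Therefore
\begin{equation}\label{hit}
\frac{\nu_nG(y)}{1+2\nu_nG(y)}\le P_0(Y_n>y^\alpha)\le\min(1,\nu_nG(y)).
\end{equation}
We also have
\begin{equation}\label{excess}
E_0(f^\alpha-Q(t)^\alpha)_+=\Lambda(t)-Q(t)^\alpha/t .
\end{equation}
So both $D(n)$ and $D(\lfloor n/2\rfloor)$ are comparable to $\int_0^\infty\min(1,a_nG(y))\,d(y^\alpha)=a_n\Lambda(a_n)$. The first claim follows from \eqref{conv}.

(a) Let $Q\in RV_0$. By \eqref{hit}, \eqref{excess} and Karamata's theorem, $E_0(Y_n-q_n^\alpha)_+=o(q_n^\alpha)$. Also $a_nG((1-\ve)q_n)\to\infty$. Hence, with probability tending to one, $f$ exceeds $(1-\ve)q_n$ on one of the first $\delta a_n$ excursions. For small $\delta$, these excursions end before time $n$ with probability close to one. Thus $Y_n/q_n^\alpha\to1$ in $L^1(P_0)$, and $D(n)\sim q_n^\alpha$. The claims follow from Theorem \ref{T1}(a) and Proposition \ref{flat}.

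Conversely, let $(b_n)\in RV_{\beta/\alpha}$, so that \eqref{C} holds. For an excursion kernel, $Z$ and $m_n^*$ are independent under $\mu_n$. By Proposition \ref{flat} and Jensen's inequality, $Z/D(n)\to1$ in $L^1$. Hence $Y_{\lfloor\delta n\rfloor}/D(n)\to1$ in $P_0$-probability for every $\delta>0$. By \eqref{hit}, $a_nG(zD(n)^{1/\alpha})$ tends to $0$ for $z>1$. For $z<1$ it tends to infinity, since $\delta$ is arbitrary. So $Q(a_n)^\alpha\sim D(n)\in RV_0$, and $Q\in RV_0$ by monotonicity.

(b) Let $\Lambda\in RV_0$. Then $Q(t)^\alpha/(2t)\le\Lambda(t)-\Lambda(2t)=o(\Lambda(t))$. For every $K>1$, \eqref{hit} and \eqref{excess} give
\[
\frac{(1+o(1))\,\nu_n\Lambda(Ka_n)}{1+2\nu_n/(Ka_n)}\le D(n)\le q_n^\alpha+\nu_n\Lambda(a_n).
\]
Thus $D(n)\sim\nu_n\Lambda(a_n)\in RV_{1-\beta}$, and the convolution \eqref{conv} belongs to $RV_1$.

Conversely, let $(b_n^\alpha)\in RV_1$. Split $(m_j^*)^\alpha$ into $\min(m_j^*,q_n)^\alpha$ and $((m_j^*)^\alpha-q_n^\alpha)_+$. The integral of the second part is subadditive in $j$. The integral of the first part is at most $w_jq_n^\alpha$. For $j=n$ it is at least $cw_nq_n^\alpha$, by \eqref{hit} applied after a first visit before time $n/2$. Hence
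\[
Kb_n^\alpha-b_{Kn}^\alpha\ge(cKw_n-w_{Kn})q_n^\alpha .
\]
Fix an integer $K$ with $cK>K^\beta$. We obtain $w_nq_n^\alpha=o(b_n^\alpha)$, that is, $Q(a_n)^\alpha=o(a_n\Lambda(a_n))$. By monotonicity and $a_{n+1}\sim a_n$, we have $Q(t)^\alpha=o(t\Lambda(t))$. This says that $t\Lambda'(t)/\Lambda(t)\to0$, so $\Lambda\in RV_0$.
\end{proof}

When $Q\in RV_0$, several paths may contribute to one large value. The number of simultaneous visits of $\ell$ paths is of order $n/w_n^\ell$. The next lemma shows that, wherever the limiting sets intersect, these visits realize every combination of excursions that a first moment count allows. We realize independent paths $x^1,x^2,\ldots$ of law $\mu_n$, for all $n$, on one probability space, so that \eqref{sets} holds a.s.\ for $x^j$ with limit $(\tR_j,\chi_j)$.

\begin{lemma}\label{meet}
Let $2\le\ell\le\ell_\beta$. Let $B_1,\ldots,B_\ell\subseteq A$ be events, depending on $n$, that are determined by the first excursion. Put $\zeta_n=\prod_jP_0(B_j)$ and assume $\zeta_nn/w_n^\ell\to\infty$. Call a time $k$ good if $T^kx^j\in B_j$ for all $j\le\ell$. Then, for $I=(a,b)\subseteq(0,1)$,
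\[
P\Bigl(\chi_1=\cdots=\chi_\ell,\ \ I\cap\bigcap_{j\le\ell}\tR_j\ne\emptyset,\ \text{ no time in $nI$ is good}\Bigr)\to0 .
\]
\end{lemma}

\begin{proof}
\emph{One trial.} Let $h\asymp n$ be an integer. Start $\ell$ independent chains from $i_0$ at times in $[0,h]$ that are congruent modulo $p$, and let $\xi$ be the number of good times in $[2h,3h]$. By \eqref{SRT}, $E\xi\asymp\zeta_nh/w_h^\ell\to\infty$. Let $\sigma_j$ be the law of $\varphi$ under $P_0(\cdot\mid B_j)$. Given that $k$ is good, $k+i$ is good with probability $\zeta_n\prod_j(\sigma_j*r)_i$. The inequalities of H\"older and Young, together with \eqref{SRT} and $\ell\beta<1$, give
\[
\sum_{i=1}^h\prod_{j=1}^\ell(\sigma_j*r)_i\le\sum_{i=0}^hr_i^\ell\le Ch/w_h^\ell .
\]
Hence $E\xi^2\le E\xi+C(E\xi)^2$, and $P(\xi>0)\ge c$ for large $n$. The constant $c$ depends neither on the starting times nor on the constants in $h\asymp n$.

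\emph{Repeated trials.} Fix integers $K\ge1$, $N\ge6$ and a number $\delta>0$, and put $h_i=\lceil\delta n\rceil N^i$. Suppose that the starting times are congruent and lie in $[0,h_0]$. In trial $i=0,\ldots,K-1$, inspect $[2h_i,3h_i]$, and then restart each chain at its first visit after $3h_i$. The outcome of the trial is determined by the paths up to these restarts. A restart occurs after $h_{i+1}$ only if an excursion begun by time $3h_i$ is longer than $(N-3)h_i$. For large $n$ this has probability at most
\[
\ell\,\nu_{3h_i+1}/a_{(N-3)h_i}\le CN^{\beta-1}.
\]
By the strong Markov property, for large $n$ the probability that $[0,h_K]$ contains no good time is at most $(1-c)^K+CKN^{\beta-1}$. Given $\ve,\eta>0$, choose $K$ and then $N$ to make this smaller than $\ve$. Then choose $\delta$ with $2\delta N^K<\eta$.

\emph{Localization.} Consider the windows $[i\delta n/2,\,i\delta n/2+\delta n]$, $i$ an integer, whose left endpoints lie in $(an,(b-\eta)n)$. Suppose that the $\chi_j$ agree and that $\bigcap_j\tR_j$ meets $(a+\eta,b-\eta)$. Then, for all large $n$, the visit times of the $\ell$ paths are congruent, and some window contains a visit of every path.

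For a given window, stop each path at its first visit at or after the left endpoint. The stopped paths determine whether this is the first window containing a visit of every path, and whether the visit times are congruent. Given the stopped paths, the continuations are independent chains started from $i_0$. By the previous step, they produce a good time in $nI$ with conditional probability at least $1-\ve$. Sum over the windows, and let $n\to\infty$, then $\ve\to0$, and finally $\eta\to0$.
\end{proof}

For $u\in[0,\infty)^{\ell_\beta}$ put $\Psi_n(u)=\max_{J\ne\emptyset}\psi_{n,|J|}(u_J)$. This is compatible with padding by zeros, because $w_n\ge1$. Since $n/w_n\le a_n$, all the ratios $Q(t_j)/q_n$ in \eqref{psi} are at most $1$. If $Q\in RV_0$, then also $\psi_{n,1}(u)\to u$. In that case $(\Psi_n)$ is relatively compact under locally uniform convergence, and its limit points are aggregation rules.

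\begin{proposition}\label{aggr}
Let $Q\in RV_0$. If $\Psi_n\to\Psi$ along a subsequence, then along that subsequence $\tM_n$ converges to $W^\Psi$ in finite-dimensional distributions on the open intervals of $(0,1)$.
\end{proposition}

\begin{proof}
Deleting the indices with $\Gamma_j>K$ changes $W^\Psi$ by at most $\ell_\beta K^{-1/\alpha}$. By Lemma \ref{trunc}(a), we may therefore condition on the signs and the Poisson points and keep finitely many terms of \eqref{series}, with fixed signs $e_j$ and weights $u_j$. By Lemma \ref{rates}(a), we may replace $\eta_n$ by $\mu_n$ and $m_n^*(x^j)$ by $q_n$. Use the coupling described before Lemma \ref{meet}, and give $j$ the colour $(e_j,\chi_j)$. The family $\cJ(I)$ is closed under taking nonempty subsets, so it is enough to prove that
\begin{equation}\label{finite}
\frac1{q_n}\max_{k/n\in I}\Bigl|\sum_je_ju_jf(T^kx^j)\Bigr|-\max_{J\in\cJ(I)}\psi_{n,|J|}(u_J)\to0\quad\text{in probability},
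\end{equation}
where an empty maximum is zero.

Let $\psi^{K}_{n,\ell}$ be defined by \eqref{psi} with $n/w_n^\ell$ multiplied by $K$. For every fixed $K>0$,
\begin{equation}\label{robust}
\psi^K_{n,\ell}(u)-\psi_{n,\ell}(u)\to0 .
\end{equation}
Indeed, we may assume that the constraint on the product is an equality. Then the largest $t_j$ tends to infinity, and multiplying it by a constant changes $Q(t_j)$ by a factor $1+o(1)$.

\emph{Upper bound.} At a time $k\in nI$, the absolute value in \eqref{finite} is at most $\sum_{j\in J}u_jf(T^kx^j)$, where $J$ consists of the paths of one sign that are at $i_0$ at time $k$. By \eqref{sets} and (R1), a.s.\ for large $n$ every such nonempty $J$ belongs to $\cJ(I)$. Fix $J$ with $\ell=|J|\le\ell_\beta$. With probability tending to one, all the ratios $f(T^kx^j)/q_n$, $k\le n$, are at most $2$. Rounding them down to multiples of $\ve$ leaves finitely many vectors $z=(z_j)_{j\in J}$. For each of them,
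\[
P\bigl(\text{for some }k\le n,\ x_k^j=i_0\text{ and }f(T^kx^j)\ge z_jq_n\text{ for all }j\in J\bigr)\le\frac n{w_n^\ell}\prod_{j\in J}P_0(f\ge z_jq_n).
\]
Suppose that the right side is at least $1/K$. The numbers $t_j=2/P_0(f\ge z_jq_n)$ then satisfy $Q(t_j)\ge z_jq_n$ and $\prod_jt_j\le2^\ell Kn/w_n^\ell$. By \eqref{robust}, $\sum_ju_jz_j\le\psi_{n,\ell}(u_J)+o(1)$. Letting $K\to\infty$ and then $\ve\to0$ proves the upper bound.

\emph{Lower bound.} Fix $J$ with $2\le\ell=|J|\le\ell_\beta$. By \eqref{robust} and a diagonal argument, there are $t_j=t_j(n)\ge1$ with
\[
\prod_{j\in J}t_j=o(n/w_n^\ell),\qquad q_n^{-1}\sum_{j\in J}u_jQ(t_j)=\psi_{n,\ell}(u_J)-o(1).
\]
Apply Lemma \ref{meet} with $B_j=A\cap\{f\ge Q(t_j)\}$. On $\{J\in\cJ(I)\}$, apart from an event of vanishing probability, there is a time in $nI$ at which the paths in $J$ together contribute at least $\psi_{n,\ell}(u_J)-o(1)$. For $|J|=1$ the same follows from Lemma \ref{rates}(a). The first such time depends only on the paths in $J$. Any other path is at $i_0$ at that time with probability at most $1/w_n$. This proves \eqref{finite}.
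\end{proof}

We next show that convergence of the whole sequence $(\Psi_n)$ leaves only the rules \eqref{Psitheta}. We use the Choquet--Deny theorem \cite{CD} in the following form: a bounded harmonic function of a finitely supported random walk on $\mathbb R$ is invariant under every step of the walk.

\begin{proposition}\label{rigid}
If $Q\in RV_0$ and $\Psi_n\to\Psi\ne\max$, then $h(x)=Q(e^x)$ is regularly varying with an index in $[0,1)$.
\end{proposition}

\begin{proof}
If $h$ is bounded, it is slowly varying. Assume that it is unbounded, and put $g(y)=\inf\{x\ge0:h(x)\ge y\}$. Then $q_n\to\infty$, $q_{n+1}\sim q_n$, and
\begin{equation}\label{gq}
g(q_n)\le\log a_n\le g(\lambda q_n)\qquad\text{for every }\lambda>1.
\end{equation}
Let $\ell$ be the smallest integer for which the open set $O=\{u\in(0,\infty)^\ell:\Psi(u)>\max_ju_j\}$ is nonempty. By minimality, $\psi_{n,\ell}\to\Psi$ on $O$. Write $\theta=\theta_\ell\in(0,1)$, and recall that $\log(n/w_n^\ell)\sim\theta\log a_n$.

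\emph{Two inequalities.} Suppose that $z\in[0,\infty)^\ell$ satisfies $\langle u,z\rangle\ge\Psi(u)$ for some $u\in O$, and let $\lambda>1$. For large $n$ we have $\sum_jg(\lambda z_jq_n)\ge\log(n/w_n^\ell)$, since otherwise $\psi_{n,\ell}(u)\ge\lambda\Psi(u)$. By \eqref{gq}, monotonicity and $q_{n+1}\sim q_n$,
\begin{equation}\label{low}
\liminf_{y\to\infty}\frac{\sum_jg(\lambda z_jy)}{g(y)}\ge\theta\qquad\text{for every }\lambda>1 .
\end{equation}

Call $z$ a \emph{gradient} if $z=\nabla\Psi(u)$ at a point $u\in O$ of differentiability. Such points are dense in $O$. Choose $t_j(n)$ that attain \eqref{psi} at $u$ up to $o(1)$. Any limit point $z'\in[0,1]^\ell$ of $(Q(t_j(n))/q_n)_j$ satisfies $\langle\cdot,z'\rangle\le\Psi$ on $O$, with equality at $u$. So $z'=z$. In particular $\langle u,z\rangle=\Psi(u)$, and \eqref{low} applies to $z$. Moreover, $\sum_jg(z_jq_n/\lambda)\le\log(n/w_n^\ell)$ for large $n$. By \eqref{gq}, every gradient therefore satisfies
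\begin{equation}\label{up}
\limsup_{y\to\infty}\frac{\sum_jg(z_jy/\lambda)}{g(y)}\le\theta\qquad\text{for every }\lambda>1 .
\end{equation}

Suppose that some gradient has a coordinate equal to $1$. Then $\limsup g(y/\lambda)/g(y)\le\theta$ for every $\lambda>1$. Iterating with roots of $\lambda$ gives $g(y/\lambda)/g(y)\to0$. So $g$ is rapidly varying and $h\in RV_0$.

\emph{A convolution equation.} Assume from now on that all coordinates of all gradients are smaller than $1$. Then \eqref{low} gives $g(2y)\le Cg(y)$ for large $y$. By Helly's theorem, every sequence $y_i\to\infty$ has a subsequence along which $g(y_i\,\cdot)/g(y_i)$ converges, at continuity points, to a positive, finite, nondecreasing, right-continuous function $\tilde g$ on $(0,\infty)$. It satisfies $\tilde g(2y)\le C\tilde g(y)$. Set $\tilde g(0)=0$. From \eqref{low} and \eqref{up} we obtain
\begin{equation}\label{ineq}
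\sum_j\tilde g(z_jy)\ge\theta\tilde g(y)\quad\text{if }\langle u,z\rangle\ge\Psi(u)\text{ for some }u\in O,
\end{equation}
with equality if $z$ is a gradient. This holds first outside a countable set of $y$, and then for all $y>0$ by right continuity.

Fix a gradient $z$, let $\tau>0$ solve $\sum_jz_j^\tau=\theta$, and put $\omega(x)=e^{-\tau x}\tilde g(e^x)$. Then
\[
\omega(x)=\sum_{j:\,z_j>0}\frac{z_j^\tau}\theta\,\omega(x+\log z_j).
\]
So $\omega$ is harmonic for a random walk with finitely many steps, all negative. For $x'<x$, start the walk at $x$ and stop it when it first passes below $x'$. This expresses $\omega(x)$ as an average of values of $\omega$ within a bounded distance of $x'$. Those values are comparable to $\omega(x')$, because $\tilde g$ is monotone and doubling. Hence $\omega$ is bounded away from zero and infinity. It follows that $\tau=\lim_{y\to\infty}\log\tilde g(y)/\log y$, so $\tau$ is the same for all gradients and all limits $\tilde g$. By the Choquet--Deny theorem, $\log z_j$ is a period of $\omega$ for every positive coordinate $z_j$ of every gradient.

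\emph{Excluding periodic solutions.} Divide \eqref{ineq} by $y^\tau$ and average in $\log y$ over a period of $\omega$. We find that $\sum_jz_j^\tau\ge\theta$ whenever $\langle u,z\rangle\ge\Psi(u)$ for some $u\in O$, with equality for gradients. Thus
\[
\Psi(u)=\max\Bigl\{\langle u,z\rangle:\ z\ge0,\ \sum_jz_j^\tau\le\theta\Bigr\}
\]
on a dense subset of $O$, and hence on $O$. If $\tau\le1$, the right side is at most $\max_ju_j$, contrary to the definition of $O$. So $\tau>1$, and $\Psi(u)=\theta^{1/\tau}\|u\|_{\tau/(\tau-1)}$ on $O$. The first coordinates of the gradients now fill an interval. Hence $\omega$ has an interval of periods and is constant. Every limit $\tilde g$ is therefore equal to $y^\tau$, which means that $g\in RV_\tau$ and $h\in RV_{1/\tau}$.
\end{proof}

The last ingredient treats the intermediate growth rates.

\begin{proposition}\label{marks}
Let $(d_n)\in RV_\gamma$, where $0<\alpha\gamma<1-\beta$, and suppose that $w_nd_n^\alpha\asymp b_n^\alpha$. Then the measures $\Pi_n=a_nP_0((\varphi/n,f/d_n)\in\cdot)$ are vaguely relatively compact on $[0,\infty)^2\setminus\{0\}$. If $\Pi_n\to\Pi$ along a subsequence, then $\Pi$ is admissible with $\kappa=\gamma/(1-\beta)$, and along that subsequence
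\[
M_n/(w_n^{1/\alpha}d_n)\Rightarrow C_\alpha^{1/\alpha}W^\Pi .
\]
\end{proposition}

\begin{proof}
By Lemma \ref{rates}, $\Lambda(a_n)\asymp d_n^\alpha/a_n$, and the latter sequence has a negative index. Hence, for a large fixed $K$ and all large $n$,
\[
q_n^\alpha/a_n\le\Lambda(a_n)\le\Lambda(a_{\lfloor n/K\rfloor})-\Lambda(a_n)\le q_n^\alpha/a_{\lfloor n/K\rfloor}.
\]
So $q_n\asymp d_n$. Applying this with $\lfloor nt\rfloor$ in place of $n$ and inverting, we see that the limit points of $a_nG(zd_n)$ lie between $cz^{-1/\kappa}$ and $Cz^{-1/\kappa}$ for all $z>0$. Also $\Pi_n(s>z)\to z^{\beta-1}$. This gives relative compactness, shows that no mass escapes to infinity, and proves admissibility.

Fix an integer $N$. For each integer $K$ and large $n$, \eqref{hit} and \eqref{excess} give
\[
\int\bigl((m_{Nn}^*)^\alpha-q_{Kn}^\alpha\bigr)_+\,d\mu_{Nn}\le\nu_{Nn}\Lambda(a_{Kn})\le C_NK^{\alpha\gamma+\beta-1}d_n^\alpha .
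\]
Thus $(m_{Nn}^*/d_n)^\alpha$ is uniformly integrable under $\mu_{Nn}$.

Under $\mu_{Nn}$, the variable $\varphi/n$ converges in law to $NV$. It is independent of the lengths $\varphi_i$ and the values $f_i$ of $f$ on the subsequent excursions. Along the subsequence, the point process of the triples $(i/a_n,\varphi_i/n,f_i/d_n)$ converges to the Poisson process with mean measure $dt\times\Pi$ \cite[Proposition 3.21]{R}. The value $f_i$ occurs at time $\varphi+\sum_{j<i}\varphi_j$. By Karamata's theorem, the lengths below $\delta n$ among the first $ta_n$ excursions have total mean at most $Ct\delta^\beta n$ for large $n$. Letting $\delta\to0$ and using $L(t)\to\infty$, we see that the values $f_i/d_n$ above any continuity level $\ve>0$, together with their times divided by $n$, converge on bounded time intervals to the points $(y_i,NV+L(t_i-))$ with $y_i>\ve$. Since $V$ has a density, these times avoid any given endpoints. Hence $m_n(I)/d_n\Rightarrow m(I-NV)$, jointly for finitely many $I\subseteq(0,N]$. By uniform integrability and $w_{Nn}\sim N^\beta w_n$, the function $\cE_n/(w_nd_n^\alpha)$ converges to \eqref{expPi}.

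It remains to check \eqref{apart}. For two independent paths of law $\mu_n$, the probability that both values of $f$ exceed $\ve d_n$ at the same time $k\le n$ is at most $n(G(\ve d_n)/w_n)^2=O(1/n)$. The densities $d\eta_n/d\mu_n$ are uniformly integrable, so this probability also tends to zero for paths of law $\eta_n$, for every $\ve>0$. Finally, $\eta_n(m_n^*\le\delta d_n)\le C\delta^\alpha$. This proves \eqref{apart}, and Lemma \ref{trunc}(c) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Sufficiency.} In case (i), monotonicity and homogeneity give $\Psi_n\to\max$. In case (ii), \eqref{psilim} gives $\Psi_n\to\Psi_\vartheta$. In both cases the convergence follows from Proposition \ref{aggr}, Lemma \ref{rates}(a) and self-similarity.

In case (iii), Karamata's theorem gives $a_n\Lambda(a_n)\asymp q_n^\alpha$. So Proposition \ref{marks} applies with $d_n=q_n$.

In case (iv), $(b_n^\alpha)\in RV_1$ by Lemma \ref{rates}(b). For a partition of $(0,N]$ into intervals $I_i$, shift invariance gives
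\[
\int\Bigl(\sum_im_n(I_i)^\alpha-\max_im_n(I_i)^\alpha\Bigr)d\mu=o(b_n^\alpha).
\]
Inserting the weights $\lambda_i^\alpha$ multiplies the integrand by at most $\max_i\lambda_i^\alpha$. Hence $\cE_n/b_n^\alpha\to\sum_i\lambda_i^\alpha|I_i|$, and general families of intervals reduce to partitions. By \eqref{vmom}, the maximum in \eqref{apart} exceeds $\ve$ with probability $O(n/b_n^{2\alpha})\to0$. Lemma \ref{trunc}(c) gives the limit $W_{\alpha,1}$.

\emph{Necessity.} Suppose that $M_n/c_n$ has a nontrivial limit. By Lemma \ref{nec}, $c_n\sim cb_n$, so $M_n/b_n$ converges, and $(b_n)\in RV_H$ with $\beta/\alpha\le H\le1/\alpha$. If $H=1/\alpha$, then (iv) holds by Lemma \ref{rates}(b).

Let $H=\beta/\alpha$. Then $Q\in RV_0$ by Lemma \ref{rates}(a). By Propositions \ref{aggr} and \ref{ident}(a), the sequence $(\Psi_n)$ has only one limit point $\Psi$. If $\Psi=\max$, then (i) holds. Otherwise $\beta<1/2$, and Proposition \ref{rigid} shows that $Q(e^x)$ is regularly varying with an index $\vartheta\in[0,1)$. By \eqref{psilim} and \eqref{crit}, $\Psi=\Psi_\vartheta$ and $\vartheta<\vartheta_\beta$. This is (ii).

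Let $\beta/\alpha<H<1/\alpha$, and put $d_n=b_n/w_n^{1/\alpha}$. By Propositions \ref{marks} and \ref{ident}(b), the whole sequence $(\Pi_n)$ converges to an admissible measure $\Pi$. In particular, $a_nG(zd_n)\to\Pi(y>z)$ at continuity points. Since $G$ is monotone, $d_n\to\infty$ and $a_{n+1}\sim a_n$, the sequential criterion for regular variation \cite[Section 1.10]{BGT} gives $G\in RV_{-1/\kappa}$ and $\Pi(y>z)=cz^{-1/\kappa}$. Hence $Q\in RV_\kappa$ and $q_n/d_n\to c^\kappa$. This is (iii).

The index $H$ separates the cases, except (i) and (ii), which are separated by the limit of $(\Psi_n)$. The last assertion of the theorem follows from Proposition \ref{ident}(a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BS} B. Basrak and D. \v Spoljari\'c. On randomly spaced observations and continuous time random walks. arXiv:1507.00191.
\bibitem{B} J. Bertoin. Subordinators: examples and applications. In \emph{Lecture Notes in Math.} 1717. Springer, 1999.
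\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge Univ. Press, 1987.
\bibitem{CS} Z. Chen and G. Samorodnitsky. Extreme value theory for long range dependent stable random fields. arXiv:1810.07033.
\bibitem{CD} G. Choquet and J. Deny. Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250 (1960), 799--801.
\bibitem{DW} O. Durieu and Y. Wang. Phase transition for extremes of a stochastic model with long-range dependence and multiplicative noise. arXiv:2005.05001.
\bibitem{GL} A. Garsia and J. Lamperti. A discrete renewal theorem with infinite mean. \emph{Comment. Math. Helv.} 37 (1962/63), 221--234.
\bibitem{HS} K. Hees and H.-P. Scheffler. Coupled continuous time random maxima. arXiv:1702.00225.
\bibitem{LS} C. Lacaux and G. Samorodnitsky. Time-changed extremal process as a random sup measure. \emph{Bernoulli} 22 (2016), 1979--2000.
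\bibitem{OTV} G. L. O'Brien, P. J. J. F. Torfs and W. Vervaat. Stationary self-similar extremal processes. \emph{Probab. Theory Related Fields} 87 (1990), 97--119.
\bibitem{OS} T. Owada and G. Samorodnitsky. Maxima of long memory stationary symmetric $\alpha$-stable processes, and self-similar processes with stationary max-increments. \emph{Bernoulli} 21 (2015), 1575--1599.
\bibitem{R} S. I. Resnick. \emph{Extreme Values, Regular Variation, and Point Processes}. Springer, 1987.
\bibitem{S04} G. Samorodnitsky. Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes. \emph{Ann. Probab.} 32 (2004), 1438--1468.
\bibitem{ST} G. Samorodnitsky and M. S. Taqqu. \emph{Stable Non-Gaussian Random Processes}. Chapman \& Hall, 1994.
\bibitem{SW} G. Samorodnitsky and Y. Wang. Extremal theory for long range dependent infinitely divisible processes. \emph{Ann. Probab.} 47 (2019), 2529--2562.
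\bibitem{W} Y. Wang. Choquet random sup-measures with aggregations. arXiv:2005.13383.
\end{thebibliography}

\end{document}
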